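\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\s}{{\sigma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\id}{{\mathbf 1}}

\begin{document}

\title[Prescribed K-theory for Cantor actions]{Prescribed K-theory for exact groups acting on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a countable nonamenable exact group. Then $\G$ has free, minimal, amenable actions on the Cantor set $X$, and the crossed products $C(X)\rtimes\G$ are classified by K-theory. We show that every such group produces continuum many nonisomorphic algebras. If $\G$ is torsion free, the action can be chosen so that the K-theory of the crossed product is the K-homology of $B\G$. The summand $\ZZ$ generated by the identity can then be replaced by any countable torsion free abelian group with a specified indivisible element. This settles, in the stated generality, two questions which Elliott and Sierakowski answered for free groups.
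\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\G$ be a countable nonamenable group with a free, minimal, amenable action on the Cantor set $X$. The crossed product $\cA(X)=C(X)\rtimes\G$ is a Kirchberg algebra satisfying the Universal Coefficient Theorem (UCT); see Section \ref{comparison}. It is therefore determined by its K-groups and the class of its identity \cite{ph}. R{\o}rdam and Sierakowski \cite{ros} proved that such an action exists precisely when $\G$ is exact. They obtained it from the Stone--\v Cech compactification of $\G$ by passing to a metrizable factor and then to a minimal subset, and they did not determine its K-theory.

Elliott and Sierakowski \cite{es} took up the problem of finding the algebras which arise from a \emph{given} group. They considered two questions. Can different actions give different algebras? Can the action be chosen so that the K-groups are identifiable? They answered both affirmatively for free groups. For a general group they showed that all projections of $C(X)$ can be made trivial in $K_0$. Suzuki \cite{su} then obtained continuum many algebras from each nonamenable virtually free group. These computations depend on the Pimsner--Voiculescu sequence, and we know of no corresponding result for general groups. Recent realization theorems, such as those of \cite{chs,evs}, go in the other direction: the algebra is given and the group or groupoid is chosen to suit it.

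This article answers the first question for all nonamenable exact groups, and the second for all those which are virtually torsion free. No geometric hypothesis is made on the group, which need not contain a free subgroup or satisfy the Baum--Connes Conjecture.

In computing K-theory through group homology we follow the work of Robertson and Steger \cite{rs} on boundary actions of groups acting on $\widetilde A_2$ buildings. They describe the action by a finite alphabet of tiles with local matching rules, convert K-theory into group homology by Kasparov's spectral sequence, and evaluate the homology as a direct limit. The class of the identity is detected by a weight on the tiles. In their setting the tiles are supplied by the building. Here the tile systems are manufactured one after another, so that the direct limit has the homology we want.

Two things must be provided for an arbitrary group. The first is a free amenable action whose homology is known. We get it in Section \ref{reference} by cutting a compact convex set along hyperplanes. This combines Higson's use of spaces of probability measures \cite{hi} with the combinatorics of orthants meeting a convex set \cite{law,vg}; invariant bases of projections were used in K-theory by Cuntz, Echterhoff and Li \cite{cel}. The second is a way of reaching minimality without losing the homology. Inserting patterns at sparse markers is a known route to minimal subshifts \cite{ft,gtwz}. We show in Sections \ref{tiles} and \ref{limit} that the same kind of local move can also remove every unwanted homology class of degree zero.

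The last section enlarges $K_0$, locates the class of the identity, and returns to the examples of \cite{rs}.

\section{Amenable actions on the Cantor set: statement of the main results}\label{statement}

Throughout, $\G$ is a countably infinite group. A \emph{$\G$-space} is a nonempty compact metrizable zero dimensional space with an action of $\G$. Maps between $\G$-spaces are continuous and equivariant, but need not be surjective. The group acts on functions by $(gf)(w)=f(g^{-1}w)$.

An action on a compact space $W$ is \emph{amenable} if, for each finite $D\subset\G$ and $\varepsilon>0$, there is a continuous function $\xi:W\to\Prob(\G)$ such that
\begin{equation}\label{amen}
\|\xi_{gw}-g\xi_w\|_1<\varepsilon\qquad(g\in D,\ w\in W).
\end{equation}
On a $\G$-space we may take $\xi$ locally constant, with finitely supported values. The group $\G$ is exact if and only if it acts amenably on some compact metrizable space \cite[Chapter 5]{bo}. If $W'\to W$ is a map and $W$ is free or amenable, then so is $W'$. Crossed products are reduced, and $\cA(W)=C(W)\rtimes\G$.

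For a $\G$-space $W$ put
\[
H_p(W)=H_p(\G,C(W,\ZZ)).
\]
These groups are countable, and they convert inverse limits of $\G$-spaces into direct limits. The class in $H_0(W)$ of a function $f$, or of a clopen set $U$, is written $[f]$ or $[U]$. The constant functions give a homomorphism $H_p(\G,\ZZ)\to H_p(W)$.

Let $K_*(B\G)$ be the K-homology with compact supports of the classifying space. The class of a point gives a splitting $K_0(B\G)=\ZZ\oplus\widetilde K_0(B\G)$.

\begin{theorem}\label{main}
Let $\G$ be a torsion free nonamenable exact group. Let $G$ be a countable torsion free abelian group, and let $u\in G$ be an element which is not divisible by any prime. Then $\G$ has a free, minimal, amenable action on the Cantor set $X$ such that
\[
(K_0(\cA(X)),[\id])\cong\bigl(G\oplus\widetilde K_0(B\G),(u,0)\bigr),\qquad
K_1(\cA(X))\cong K_1(B\G).
\]
Moreover $H_0(X)\cong G$ and $H_p(X)\cong H_p(\G,\ZZ)$ for $p\ge1$.
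\end{theorem}

\begin{theorem}\label{many}
Every nonamenable exact group has continuum many free, minimal, amenable actions on the Cantor set whose crossed products are UCT Kirchberg algebras with pairwise nonisomorphic $K_0$-groups.
\end{theorem}

\begin{remark}
Suppose that $\G$ has a subgroup $\G_0$ of finite index $n$ to which Theorem \ref{main} applies, giving an action on $X_0$. The induced action of $\G$ on $\G\times_{\G_0}X_0$ is free, minimal and amenable, and its crossed product is $M_n(C(X_0)\rtimes\G_0)$. Thus the K-groups can be identified for every virtually torsion free nonamenable exact group.
\end{remark}

\section{Comparison of clopen sets}\label{comparison}

Let $W$ be a free $\G$-space. A clopen set $M$ is \emph{full} if $\G M=W$. For a nonempty finite set $E\subset\G$, it is \emph{$E$-separated} if the sets $g^{-1}M$, $g\in E$, are pairwise disjoint. A \emph{copy} of $M$ is its image under an injective function $w\mapsto a(w)w$, where $a:M\to\G$ is locally constant. A copy of $M$ is clopen, has the same class in $H_0(W)$, and is full if $M$ is.

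\begin{lemma}\label{markers}
Let $M\subset W$ be clopen.
\begin{enumerate}
\item $M$ is a finite disjoint union of $E$-separated clopen sets.
\item $M$ contains an $E$-separated clopen set $M'$ with $M\subset EE^{-1}M'$.
\item If $M$ is full and $k\ge1$, then $M$ contains $k$ disjoint copies of some full clopen set.
\end{enumerate}
\end{lemma}

\begin{proof}
Freeness and compactness give (1). For (2), go through the pieces from (1) in turn. From each piece keep the points outside $EE^{-1}M''$, where $M''$ is the set of points kept earlier.

For (3), write $W=DM$ with $D$ finite. Choose $g_1,\dots,g_k$ such that the sets $D^{-1}g_i$ are disjoint. By (2) there is a full clopen set $M'$ whose translates by the elements of $\bigcup_iD^{-1}g_i$ are disjoint. The $i$th copy is obtained by sending $w\in M'$ to the first point of $D^{-1}g_iw$ which lies in $M$, for a fixed ordering of $D$.
\end{proof}

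For minimal actions the next result follows from recent theorems of Elek and Tim\'ar \cite{et} and of Liu, Ma and Wu \cite{lmw}. We need it without minimality, so we give a proof. The cancellation of cycles in it is a standard rounding device; compare \cite{lst}.

\begin{proposition}\label{compare}
Suppose that $\G$ is nonamenable and that $W$ is free and amenable. Then every full clopen set $M$ contains a copy of $W$.
\end{proposition}

\begin{proof}
By Lemma \ref{markers}(3), $M$ contains six disjoint copies of a full clopen set $M'$. It is enough to find a locally constant $a:W\to\G$ such that $w\mapsto a(w)w$ takes $W$ into $M'$ and is at most six to one. Indeed the preimages of a point can then be ordered by their values of $a$ and distributed among the six copies.

There is no invariant probability measure on $W$, since the action is amenable and the group is not. Write $\langle U\rangle$ for the class of $U$ in the type semigroup of clopen sets \cite[Section 5]{ros}. By Tarski's theorem \cite[Theorem 9.1]{wa}, $(k+1)\langle W\rangle\le k\langle W\rangle$ for some $k\ge 1$. Hence $q\langle W\rangle\le k\langle W\rangle$ for all $q$. Also $\langle W\rangle\le l\langle M'\rangle$ for some $l$. Taking $q=kl$ gives $q\langle W\rangle\le q\langle M'\rangle$. On dividing by $q$ we obtain a finite set $D\subset\G$ and locally constant functions $m_g\ge0$, $g\in D$, with
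\begin{equation}\label{transport}
\sum_g m_g=1,\qquad \sum_g g\,m_g\le\id_{M'}.
\end{equation}
Form a bipartite graph with a \emph{source} for each point of $W$ and a \emph{target} for each point of $M'$. Join the source $w$ to the target $gw$ by an edge of weight $m_g(w)$ whenever this number is positive.

Choose a locally constant $\xi$ satisfying (\ref{amen}) for $D$ and $\varepsilon=1$, with all $\xi_w$ supported in a finite set $B$. To a vertex $v$ situated at $w\in W$ attach the probability measure $\nu_v=\sum_h\xi_w(h)\delta_{h^{-1}w}$. Then $\|\nu_v-\nu_{v'}\|_1<1$ for adjacent vertices.

We may assume that the graph has no cycle of length at most $2|B|$. Given a cycle, add and subtract a constant alternately along it until a weight becomes zero. This preserves (\ref{transport}) and creates no edge. A short cycle is specified by an initial source and one of finitely many words in $D$. Partition $W$ into clopen sets so well separated that short cycles starting at different points of one set are disjoint. For each set and each word in turn, treat all the corresponding cycles at once. After finitely many rounds no short cycle remains, and the weights are still locally constant.

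For $y\in W$ and $s>0$, the vertices $v$ with $\nu_v(y)>s$ are situated in $By$. There are at most $2|B|$ of them, so they span a forest. Root each of its trees at its first vertex, for a fixed ordering of $B\times\{\text{source},\text{target}\}$, and direct its edges towards the root. For adjacent $v,v'$ let $o(v,v')$ be the sum over $y$ of the Lebesgue measure of the set of $s$ for which this forest has an edge directed from $v$ to $v'$. Then
\[
\sum_{v'}o(v,v')\le1,\qquad
o(v,v')+o(v',v)=\sum_y\min(\nu_v(y),\nu_{v'}(y))>\tfrac12 .
\]

Let $v$ be a source. If it has a neighbour $v'$ with $o(v',v)>1/4$, assign it to such a neighbour. Each target receives at most three sources in this way. Otherwise $o(v,v')>1/4$ for every neighbour $v'$, so $v$ has at most three neighbours. Assign it along an edge of weight at least $1/3$. By (\ref{transport}), each target receives at most three more sources. Making all choices by a fixed ordering of $D$ gives the required locally constant function $a$.
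\end{proof}

\begin{corollary}\label{classes}
Under the hypotheses of Proposition \ref{compare}, every element of $H_0(W)$ is the class of a nonempty clopen subset of $M$. If $W$ is also minimal, then it is a Cantor set and $\cA(W)$ is a UCT Kirchberg algebra.
\end{corollary}

\begin{proof}
By Lemma \ref{markers}(3), $M$ contains any finite number of disjoint copies of $W$. The complement in $W$ of two disjoint copies of $W$ has class $-[W]$. So every element of $H_0(W)$ is a sum of classes of clopen sets, and we may include $W$ among these sets. Place copies of them disjointly in $M$.

An infinite minimal $\G$-space has no isolated points. Each nonempty clopen subset is full, so it contains two disjoint copies of itself and gives an infinite projection in $\cA(W)$. Thus $\cA(W)$ is a Kirchberg algebra by \cite[Proposition 2.1]{es}. The UCT holds by \cite{tu}.
\end{proof}

\section{A free amenable action with an invariant basis}\label{reference}

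Let $K$ be a compact convex set, and let $(f_i)_{i\in I}$ be a countable family of continuous affine real functions on $K$. Say that $k\in K$ is a \emph{witness} for $\s\in\{0,1\}^I$ if $f_i(k)\ge0$ whenever $\s_i=1$, and $f_i(k)\le0$ whenever $\s_i=0$. Let $\Sigma(K,I)$ be the closed set of those $\s$ which have a witness. Call a finite set $J\subset I$ \emph{critical} if the functions $f_i$, $i\in J$, have a common zero in $K$. The following lemma is a version of results in \cite{law,vg}.

\begin{lemma}\label{basis}
The monomials $\prod_{i\in J}\s_i$, with $J$ critical, form a basis of $C(\Sigma(K,I),\ZZ)$.
\end{lemma}

\begin{proof}
The space $\Sigma(K,I)$ is the inverse limit of the sets $\Sigma(K,I_0)$, with $I_0\subset I$ finite, under surjective maps. So assume that $I$ is finite and use induction on $|I|$, allowing $K$ to be empty. The case $I=\emptyset$ is clear.

Let $i\in I$, $I'=I\setminus\{i\}$ and $K'=\{k\in K;\ f_i(k)=0\}$. The witnesses of a point $\s'\in\Sigma(K,I')$ form a convex set. Hence $\s'$ has two extensions to $\Sigma(K,I)$ if and only if $\s'\in\Sigma(K',I')$, and otherwise it has one. Taking the difference of the values at the two extensions gives an exact sequence
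\[
0\longrightarrow\ZZ^{\Sigma(K,I')}\longrightarrow\ZZ^{\Sigma(K,I)}\longrightarrow\ZZ^{\Sigma(K',I')}\longrightarrow0 .
\]
By induction, the critical monomials not involving $i$ form a basis of the first term. Those involving $i$ are sent bijectively to a basis of the last term.
\end{proof}

From here until the end of Section \ref{Ktheory}, the group $\G$ is torsion free, nonamenable and exact.

Let $\G$ act amenably on a compact metrizable space $Y$, and put $K=\Prob(Y)$. Integrating the functions $\xi$ of (\ref{amen}) shows that the action on $K$ is amenable. Choose continuous affine functions $f_j$, $j\in\NN$, such that for any $k\ne k'$ there is a $j$ with $f_j(k)<0<f_j(k')$. Put
\[
f_{(g,j)}(k)=f_j(g^{-1}k),\qquad \Sigma=\Sigma(K,\G\times\NN).
\]
Here and below, $\G$ acts on configurations indexed by $\G$ by the shift $(\g x)(g)=x(\g^{-1}g)$. Each point of $\Sigma$ has exactly one witness. The resulting function $\Sigma\to K$ is equivariant and has closed graph, so it is continuous. Therefore $\Sigma$ is an amenable $\G$-space.

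To obtain freeness, fix an irrational $\alpha\in(0,1)$. Let $S\subset\{0,1\}^\ZZ$ be the Sturmian shift, that is, the closure of the set of sequences $x_n=\id_{[0,\alpha)}(\theta+n\alpha)$, $\theta\in\RR/\ZZ$. Every nonzero power of the shift is minimal on $S$. The group $C(S,\ZZ)$ consists of the right continuous integer step functions on the circle with jumps in $\ZZ\alpha$. The coordinate $x_n$ jumps by $1$ at $-n\alpha$ and by $-1$ at $(1-n)\alpha$. Since the jumps of a step function have sum zero, the function $1$ and the coordinates $x_n$ form a basis of $C(S,\ZZ)$.

For $t\in\G\setminus\{1\}$ let
\[
S_t=\{x\in\{0,1\}^\G;\ (x(gt^n))_{n\in\ZZ}\in S\ \text{for all}\ g\in\G\}.
\]
This is a product of copies of $S$, one for each coset $g\langle t\rangle$. We call these cosets \emph{$t$-lines}. Finally put
\[
Z=\Sigma\times\prod_{t\ne1}S_t\ \subset\ \{0,1\}^{\G\times L},\qquad L=\NN\sqcup(\G\setminus\{1\}).
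\]

\begin{proposition}\label{Z}
The $\G$-space $Z$ is free and amenable, and $C(Z,\ZZ)$ is the direct sum of the constants and a free $\ZZ\G$-module. Consequently:
\begin{enumerate}
\item there is a $\G$-invariant homomorphism $\varphi:C(Z,\ZZ)\to\ZZ$ with $\varphi(1)=1$;
\item $H_p(\G,\ZZ)\to H_p(Z)$ is injective for $p=0$ and bijective for $p\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Amenability is inherited from $\Sigma$. A point of $S_t$ fixed by $t$ would be constant on $\langle t\rangle$, which is impossible. So $Z$ is free.

Tensoring the bases found above gives a basis of $C(Z,\ZZ)$ consisting of monomials. It is indexed by a $\G$-invariant family of finite subsets of $\G\times L$, and the empty set corresponds to the function $1$. The stabilizer of a nonempty finite subset of $\G\times L$ is finite, hence trivial. Thus $\G$ permutes the other basis elements freely.
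\end{proof}

\section{Tile spaces and local moves}\label{tiles}

Let $\Lambda\subset L$ and $F\subset\G$ be finite, with $1\in F$. The \emph{$F$-windows} of a configuration $x$ are the patterns $(g^{-1}x)|_F$, $g\in\G$. Take as tiles the restrictions to $F\times\Lambda$ of points of $Z$. The \emph{tile space} $Z(\Lambda,F)$ consists of all $x\in(\{0,1\}^\Lambda)^\G$ whose $F$-windows are tiles.

As $\Lambda$ and $F$ increase, the tile spaces form an inverse system with limit $Z$. Denote each canonical map $Z\to Z(\Lambda,F)$ by $\iota$. By compactness, a clopen subset of a tile space which misses $\iota(Z)$ has empty preimage in all sufficiently late tile spaces.

\begin{lemma}\label{factor}
A map from $Z$ to a tile space $T=Z(\Lambda,F)$ factors through $\iota:Z\to T'$ for every sufficiently late tile space $T'$.
\end{lemma}

\begin{proof}
The symbol of the image at $1\in\G$ depends on finitely many coordinates. Extending this rule gives a map from some tile space to $(\{0,1\}^\Lambda)^\G$. The points whose image does not restrict to a tile on $F$ form a clopen set which misses $\iota(Z)$. Pass to a tile space in which its preimage is empty.
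\end{proof}

The rest of this section proves that there are many maps $Z\to T$.

\begin{proposition}\label{flex}
Let $T=Z(\Lambda,F)$ be a tile space.
\begin{enumerate}
\item If a clopen set $U\subset T$ meets $\iota(Z)$, then there is a map $\pi:Z\to T$ such that $\pi^{-1}(U)$ is full.
\item If $c\in C(T,\ZZ)$, then there is a map $\pi:Z\to T$ such that $[c\circ\pi]$ is a multiple of $[1]$ in $H_0(Z)$.
\end{enumerate}
\end{proposition}

Fix $T$ and $c$; for part (1) take $c=0$. Put $\Lambda_0=\Lambda\cap\NN$. The space $T$ is a product, with one factor for $\Lambda_0$ and one for each $t\in\Lambda\setminus\Lambda_0$. We replace each factor by a set of configurations which are easier to modify.

Let $Q\subset\RR^{F\times\Lambda_0}$ be the image of $K$ under the functions $f_{(g,j)}$. It is compact and convex. A pattern on $F\times\Lambda_0$ is a tile precisely when the corresponding closed orthant meets $Q$. Choose $\delta>0$ so small that the open $\delta$-neighbourhood $O$ of $Q$, in the supremum norm, meets no other closed orthant. Let $\Om_0$ consist of the configurations $\G\to(\RR\setminus\{0\})^{\Lambda_0}$ with finite range whose $F$-windows lie in $O$. Taking signs sends $\Om_0$ into the first factor of $T$.

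For $t\in\Lambda\setminus\Lambda_0$, choose $n$ such that $F$ meets each $t$-line within an interval of $n$ points. Consider the directed graph whose vertices and edges are the words of $S$ of lengths $n$ and $n+1$. Let $\Om_t$ consist of the configurations of edges which form a path along each $t$-line. Taking first letters sends $\Om_t$ into the corresponding factor of $T$. The graph is strongly connected and aperiodic, because all nonzero powers of the shift are minimal on $S$. So there is an $\ell\ge 1$ such that any two vertices are joined by a path of length exactly $\ell$.

Put $\Om=\Om_0\times\prod_t\Om_t$, and regard $c$ as a function on $\Om$. A \emph{labeling} of a $\G$-space $W$ is a locally constant function $p$ from $W$ to the alphabet of $\Om$ such that all the configurations
\[
\pi_p(w):g\longmapsto p(g^{-1}w)
\]
belong to $\Om$. A labeling determines a map $W\to T$ and a function $c_p=c\circ\pi_p\in C(W,\ZZ)$.

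The map $\iota:Z\to T$ comes from a labeling $p_0$. In the factors $\Om_t$, read off words of length $n+1$. In $\Om_0$, evaluate $f_j$ at the witness of $\s$, add $\delta/2$ if $\s_{(1,j)}=1$ and subtract it otherwise, and approximate the result to within $\delta/4$ by a locally constant function.

\begin{lemma}\label{glue}
If $x,x'\in\Om$ and $E\subset\G$ is finite, then some $y\in\Om$ agrees with $x'$ on $E$ and with $x$ outside a finite set.
\end{lemma}

\begin{proof}
Treat the factors separately. In $\Om_t$, only finitely many $t$-lines meet $E$. On each of them use $x'$ on an interval containing the points of $E$, and rejoin $x$ at both ends by paths of length $\ell$.

In $\Om_0$, the configurations $x,x'$ have finitely many different $F$-windows, and their convex hull $C$ is a compact subset of $O$. Put
\[
\lambda(g)=\max(0,1-\varepsilon\operatorname{dist}(g,E)),\qquad y=(1-\lambda)x+\lambda x',
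\]
where distance is taken in the graph joining $g$ to $gh$ for $h\in F$. The function $\lambda$ has finite support. Each $F$-window of $y$ is within $\varepsilon\|x-x'\|_\infty$ of $C$, so it lies in $O$ if $\varepsilon$ is small. Finally perturb the finitely many zero entries of $y$.
\end{proof}

Choose a finite set $F'\supset F$ such that $c(x)$ depends only on $x|_{F'}$ and the local rules defining $\Om$ can be checked on $F'$-windows. For finite $E$ put $E^+=E(F')^{-1}F'$. This is the union of the sets $gF'$ which meet $E$. If $x,y\in\Om$ differ at only finitely many sites, define
\[
e(x,y)=\sum_{g\in\G}\bigl(c(g^{-1}y)-c(g^{-1}x)\bigr).
\]
Let $d\ZZ$ be the subgroup of $\ZZ$ generated by all these numbers. We allow $d=0$.

\begin{lemma}\label{move}
Let $p$ be a labeling of a free $\G$-space $W$, and let $M\subset W$ be an $E^+$-separated clopen set. For $w\in M$, let $y_w\in\Om$ agree with $\pi_p(w)$ outside $E$, with $y_w|_E$ locally constant in $w$. Define
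\[
p'(g^{-1}w)=y_w(g)\qquad(w\in M,\ g\in E),
\]
and $p'=p$ elsewhere. Then $p'$ is a labeling, and $[c_{p'}]-[c_p]$ is the class of the function equal to $e(\pi_p(w),y_w)$ at $w\in M$ and to zero off $M$.
\end{lemma}

\begin{proof}
Fix $w\in W$. The sets $mE^+$, for $m^{-1}w\in M$, are disjoint, so a set $gF'$ meets at most one of the sets $mE$. Each $F'$-window of $\pi_{p'}(w)$ is therefore a window of $\pi_p(w)$ or of one $y_{m^{-1}w}$. Thus $p'$ is a labeling.

The function $c_{p'}-c_p$ is supported on the disjoint sets $g^{-1}M$, $g\in E(F')^{-1}$. For $w\in M$ its value at $g^{-1}w$ is $c(g^{-1}y_w)-c(g^{-1}\pi_p(w))$. Translate these pieces back to $M$ and add them.
\end{proof}

We call the passage from $p$ to $p'$ a \emph{move}. A move changes $[c_p]$ by an element of $d\,H_0(W)$.

\begin{lemma}\label{connect}
Any two labelings $p,p'$ of a free $\G$-space $W$ are related by finitely many moves. In particular $[c_{p'}]-[c_p]\in d\,H_0(W)$.
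\end{lemma}

\begin{proof}
Change one factor at a time, beginning with $\Om_0$. The windows of $p$ and $p'$ have a compact convex hull $C\subset O$. Choose locally constant functions $u_0=p,u_1,\dots,u_N=p'$ without zero entries, with $u_i$ close to $(1-i/N)p+(i/N)p'$. Suppose that a configuration takes at each site the value of either $\pi_{u_i}(w)$ or $\pi_{u_{i+1}}(w)$. If $N$ is large and the approximations are good, its windows are close enough to $C$ to lie in $O$. Partition $W$ into $\{1\}^+$-separated clopen sets, and switch from $u_i$ to $u_{i+1}$ on one set at a time. Each switch is a move.

Now consider $\Om_t$. By Lemma \ref{markers}(2) there is a clopen set $A\subset W$ which every $\langle t\rangle$-orbit visits with gaps between $2\ell$ and $4\ell$. First replace the $2\ell$ edges of $p$ centred at each visit by a path with the same endpoints, whose middle vertex is the vertex of $p'$ at that visit. Then replace each segment between consecutive visits by the corresponding segment of $p'$. In either stage the segments have bounded length, have no edges in common, and keep their endpoints. Any subfamily of the replacements in a stage is therefore allowed. Partitioning $A$ into sufficiently separated clopen sets expresses each stage as finitely many moves.
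\end{proof}

\begin{lemma}\label{insert}
Let $x_1,\dots,x_r\in\Om$, and let $E\subset\G$ be finite and nonempty. There are a labeling $p$ of $Z$ and disjoint full clopen sets $M_1,\dots,M_r$, with $E$-separated union, such that $\pi_p(z)|_E=x_i|_E$ for $z\in M_i$.
\end{lemma}

\begin{proof}
For each $z$ and $i$, Lemma \ref{glue} provides a modification of $\pi_{p_0}(z)$ on a finite set which agrees with $x_i$ on $E$. The rules defining $\Om$ are local and $p_0$ is locally constant, so the same replacement works on a clopen neighbourhood of $z$. By compactness we may take all the replacements inside one finite set $E_1\supset E$, and locally constant in $z$. Lemma \ref{markers} gives a full $E_1^+$-separated clopen set and disjoint full clopen subsets $M_1,\dots,M_r$ of it. Apply Lemma \ref{move}, using the $i$th replacement on $M_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flex}]
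(1) Choose $z$ with $\iota(z)\in U$, and put $x_1=\pi_{p_0}(z)$. Choose $E$ so large that every element of $\Om$ agreeing with $x_1$ on $E$ is sent into $U$. Apply Lemma \ref{insert}.

(2) Since $e(y,x)=-e(x,y)$, we can write $d=\sum_{i=1}^re(x_i,y_i)$, where each $y_i$ agrees with $x_i$ outside one finite set $E$. Apply Lemma \ref{insert} to $x_1,\dots,x_r$ and $E^+$, obtaining $p$ and $M_1,\dots,M_r$.

Composing $p$ with the two projections gives two labelings of $Z\times Z$. Identify $C(Z\times Z,\ZZ)$ with $C(Z,\ZZ)\otimes C(Z,\ZZ)$. By Lemma \ref{connect},
\[
[c_p\otimes1]-[1\otimes c_p]\in d\,H_0(Z\times Z).
\]
Apply the equivariant homomorphism $\mathrm{id}\otimes\varphi$, with $\varphi$ as in Proposition \ref{Z}. This gives
\[
[c_p]-\varphi(c_p)[1]=d\beta\qquad\text{for some }\beta\in H_0(Z).
\]
By Corollary \ref{classes}, each $M_i$ contains a clopen set $M_i'$ of class $-\beta$. For $z\in M'_i$ the configuration $\pi_p(z)$ agrees with $x_i$ on $E^+$. Replacing its restriction to $E$ by $y_i|_E$ therefore gives $y_z\in\Om$ with $e(\pi_p(z),y_z)=e(x_i,y_i)$. Make this move on $\bigcup_iM_i'$. By Lemma \ref{move}, the new labeling satisfies
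\[
[c_{p'}]=[c_p]-\sum_ie(x_i,y_i)\beta=\varphi(c_p)[1].\qedhere
\]
\end{proof}

\section{Passage to a minimal action}\label{limit}

\begin{theorem}\label{point}
There is a free, minimal, amenable action of $\G$ on the Cantor set $X$ such that $H_p(\G,\ZZ)\to H_p(X)$ is an isomorphism for every $p\ge0$.
\end{theorem}

\begin{proof}
We construct tile spaces and maps $T_1\leftarrow T_2\leftarrow\cdots$, beginning with any $T_1$. The maps will not in general be the canonical ones. Each of the following requirements is to be met at some stage $T_n$, with $n\ge k$ in the first three cases.
\begin{description}
\item[(R1)] A given clopen subset of $T_k$ has empty or full preimage in $T_n$.
\item[(R2)] A given element of $H_0(T_k)$ becomes a multiple of $[1]$ in $H_0(T_n)$.
\item[(R3)] A given element of $H_p(T_k)$, $p\ge1$, is sent into the image of $H_p(\G,\ZZ)$ in $H_p(T_n)$.
\item[(R4)] A given element $t\ne1$ has no fixed point in $T_n$.
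\item[(R5)] For given $D$ and rational $\varepsilon>0$, condition (\ref{amen}) holds on $T_n$.
\end{description}
A requirement which has been met remains so at all later stages. Each $T_k$ contributes countably many requirements. By a diagonal enumeration, it suffices to show that any one of them can be met in passing from $T_n$ to $T_{n+1}$.

Pull the object in question back to $T_n$. There is a map $\pi:Z\to T_n$ for which the requirement holds on $Z$. For (R1), take $\pi=\iota$ if the set misses $\iota(Z)$, and otherwise use Proposition \ref{flex}(1). For (R2), use Proposition \ref{flex}(2). For the other three, take $\pi=\iota$ and use Proposition \ref{Z}.

By Lemma \ref{factor}, $\pi$ factors through some tile space, and so compatibly through all later ones. The requirement holds on any sufficiently late one. For (R2) and (R3) this is the continuity of homology. For (R1) and (R4) it follows from compactness. For (R5), a locally constant $\xi$ on $Z$ comes from a tile space, and the set where (\ref{amen}) fails is clopen and misses $\iota(Z)$. Let $T_{n+1}$ be such a tile space, with the resulting map to $T_n$.

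Put $X=\varprojlim T_n$. It is minimal by (R1), free by (R4) and amenable by (R5). Hence it is a Cantor set. We have $H_p(X)=\varinjlim H_p(T_n)$, so $H_p(\G,\ZZ)\to H_p(X)$ is surjective by (R2) and (R3). For each $n$ the composite
\[
H_p(\G,\ZZ)\longrightarrow H_p(T_n)\xrightarrow{\ \iota^*\ }H_p(Z)
\]
is injective by Proposition \ref{Z}. Thus no nonzero class of $H_p(\G,\ZZ)$ dies in the limit.
\end{proof}

\section{K-theory of the crossed product}\label{Ktheory}

We use the following known results. Here $K_*^{\rm top}(\G;B)$ is the domain of the Baum--Connes assembly map with coefficients in $B$.
\begin{description}
\item[(K1)] For a torsion free group $\G$ and a separable $\G$-$C^*$-algebra $B$, there is a spectral sequence, natural in $B$, with $E^2_{p,q}=H_p(\G,K_q(B))$ and converging to $K^{\rm top}_{p+q}(\G;B)$ \cite[Section 6]{ka}. Also $K_*^{\rm top}(\G;\CC)=K_*(B\G)$.
\item[(K2)] If $X$ is an amenable $\G$-space, the assembly map $K_*^{\rm top}(\G;C(X))\to K_*(\cA(X))$ is an isomorphism \cite{tu,hi}.
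\item[(K3)] Let $X$ be a free amenable $\G$-space, where now $\G$ may have torsion. Let $B$ be a separable $C(X)$-algebra with a compatible action of $\G$. There is a spectral sequence with $E^2_{p,q}=H_p(\G,K_q(B))$ converging to $K_{p+q}(B\rtimes\G)$, whose edge map is induced by $B\subset B\rtimes\G$. This is the spectral sequence of \cite{py} for the groupoid $\G\ltimes X$, which has trivial stabilizers and satisfies the strong Baum--Connes Conjecture by \cite{tu}.
\end{description}

\begin{proposition}\label{Kpoint}
Let $X$ be as in Theorem \ref{point}. The composite
\[
K_*(B\G)\longrightarrow K_*(C_r^*(\G))\longrightarrow K_*(\cA(X))
\]
of the assembly map and the map induced by inclusion is an isomorphism. It sends the class of a point to $[\id]$.
\end{proposition}

\begin{proof}
We have $K_0(C(X))=C(X,\ZZ)$ and $K_1(C(X))=0$. By Theorem \ref{point}, the inclusion $\CC\to C(X)$ induces an isomorphism of the $E^2$ terms in (K1), hence of the limits. Now apply (K2) and the naturality of the assembly map, which sends the class of a point to the class of the identity.
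\end{proof}

\begin{remark}
It follows that $\G$ satisfies the Baum--Connes Conjecture if and only if the inclusion of $C_r^*(\G)$ in the Kirchberg algebra $\cA(X)$ induces an isomorphism in K-theory.
\end{remark}

\section{Extensions of $K_0$ and the class of the identity}\label{extensions}

In this section $\G$ is any nonamenable group. We enlarge $K_0$ by doubling the points of a closed set which carries an AF equivalence relation. Constructions of this type are familiar from Putnam's excision theory \cite{pu}. Corollary \ref{classes} allows us to prescribe the resulting extension of groups.

\begin{proposition}\label{extend}
Let $X$ be a free, minimal, amenable $\G$-space, and let
\[
0\longrightarrow H_0(X)\longrightarrow H\longrightarrow G'\longrightarrow0
\]
be an exact sequence of abelian groups, with $G'$ countable and torsion free. There is a free, minimal, amenable $\G$-space $X'$, with a map to $X$, such that:
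\begin{enumerate}
\item $H_0(X')\cong H$ compatibly with the maps from $H_0(X)$, and $H_p(X')\cong H_p(X)$ for $p\ge1$;
\item $K_0(\cA(X'))$ is the pushout of $H\leftarrow H_0(X)\to K_0(\cA(X))$, and $K_1(\cA(X'))\cong K_1(\cA(X))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $G'$ can be totally ordered, and is then a dimension group. By \cite{ehs} it is a direct limit of groups $\ZZ^{A_n}$, with $A_n$ finite, under nonnegative integer matrices. Represent the matrices by edges $e$ from $s(e)\in A_n$ to $r(e)\in A_{n+1}$. Thus $G'$ has generators $v\in\bigsqcup_nA_n$ and relations $v=\sum_{s(e)=v}r(e)$. Lift each $v$ to $h_v\in H$, and put
\[
c_v=h_v-\sum_{s(e)=v}h_{r(e)}\in H_0(X).
\]

We choose elements $\g_e\in\G$ and nonempty clopen sets $V_v,C_v,C_v'\subset X$. For a path $\mu=e_1\cdots e_k$, possibly of length zero, write $\g_\mu=\g_{e_1}\cdots\g_{e_k}$. Enumerate $\G$, and let $D_n$ be the set of products $g\g_\mu$, where $g$ is among the first $n$ elements of $\G$ and $\mu$ ends in $A_n$. Fix a metric on $X$. We require the following.
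\begin{enumerate}
\item[(a)] The sets $C_v$, $C'_v$ and $\g_eV_{r(e)}$, for $s(e)=v$, are disjoint subsets of $V_v$, and $[C_v]=c_v$.
\item[(b)] The sets $gV_v$, for $(g,v)\in D_n\times A_n$, are disjoint and have diameter less than $1/n$.
\end{enumerate}
For $n=1$ take small neighbourhoods of points in different orbits. Given the sets $V_v$ for $v\in A_n$, pick points $x_w$, $w\in A_{n+1}$, in different orbits. By minimality, choose the $\g_e$ so that the points $\g_ex_{r(e)}$ are distinct and lie in $V_{s(e)}$. By freeness, small clopen neighbourhoods $V_w$ of the $x_w$ satisfy (b). If they are small enough, the sets $\g_eV_{r(e)}$ lie disjointly in $V_{s(e)}$ without exhausting it. Choose $C'_v$ and $C_v$ in the remainder, using Corollary \ref{classes}.

Let $U_v$ be the union of the sets $\g_\mu C_{r(\mu)}$ over all paths $\mu$ starting at $v$. Then $C_v\subset U_v\subset V_v\setminus C_v'$ and
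\begin{equation}\label{refine}
\id_{U_v}=\id_{C_v}+\sum_{s(e)=v}\g_e\id_{U_{r(e)}}.
\end{equation}
Let $R$ be the group of functions on $X$ generated by $C(X,\ZZ)$ and the functions $g\id_{U_v}$. Let $N$ be the direct limit of the free modules $(\ZZ\G)^{A_n}$ under the maps $v\mapsto\sum_{s(e)=v}\g_e\,r(e)$. By (\ref{refine}), the assignment $v\mapsto\id_{U_v}$ defines a surjection $N\to R/C(X,\ZZ)$.

By repeated use of (\ref{refine}), any $f\in R$ can be written, for all large $m$, as
\[
f=f_0+\sum_{(g,v)\in D_m\times A_m}b_{g,v}\,g\id_{U_v},\qquad f_0\in C(X,\ZZ).
\]
For $n\ge m$ consider the disjoint sets $g'V_w$, where $g'=g\g_\mu$, $(g,v)\in D_m\times A_m$, and $\mu$ runs from $v$ to $w\in A_n$. Off their union $f$ is locally constant. For large $n$ they have diameter less than $1/n$, so $f_0$ is constant on each of them. Hence
\begin{equation}\label{normal}
f=a+b_{g,v}\,g'\id_{U_w}\quad\text{on }g'V_w,
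\end{equation}
with an integer $a$ depending on the set. This has three consequences.

First, $R$ is a ring. Two elements have the form (\ref{normal}) on a common family of sets and are locally constant elsewhere. Their product has the same form, and so belongs to $R$.

Secondly, $N\to R/C(X,\ZZ)$ is injective. If $f$ is continuous, it is constant on each $g'V_w$ for large $n$. Comparing its values on $g'C_w$ and $g'C'_w$ shows that the coefficient in (\ref{normal}) vanishes. These coefficients are the coordinates of the image of $\sum b_{g,v}\,gv$ in $(\ZZ\G)^{A_n}$.

Thirdly, every value of $f$ is taken on a nonempty clopen set, again because of the sets $g'C_w$ and $g'C_w'$.

The ring $R$ is countable and is spanned by idempotents. By Stone duality $R=C(X',\ZZ)$ for a $\G$-space $X'$ with a map onto $X$. This space is free and amenable. By the third observation, every nonempty clopen subset of $X'$ contains the preimage of a nonempty clopen subset of $X$. So $X'$ is minimal.

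We have $H_0(\G,N)=G'$ and $H_p(\G,N)=0$ for $p\ge1$. The long exact homology sequence gives $H_p(X')\cong H_p(X)$ for $p\ge1$, and shows that $H_0(X')$ is an extension of $G'$ by $H_0(X)$. By (\ref{refine}) and (a), the classes $[\id_{U_v}]$ satisfy the same relations as the lifts $h_v$. The two extensions are therefore equivalent, which proves (1).

Let $B$ be the mapping cone of $C(X)\to C(X')$. It is a $C(X)$-algebra with $K_0(B)=0$ and $K_1(B)=N$. By (K3), $K_0(B\rtimes\G)=0$ and $K_1(B\rtimes\G)=G'$. Since $B\rtimes\G$ is the mapping cone of $\cA(X)\to\cA(X')$, we have an exact sequence
\[
0\to K_0(\cA(X))\to K_0(\cA(X'))\to G'\to K_1(\cA(X))\to K_1(\cA(X'))\to0 .
\]
By naturality, the composite $H_0(X')\to K_0(\cA(X'))\to G'$ is the quotient map found above. In particular it is surjective, which gives the assertion about $K_1$. We also obtain a morphism from the extension $H_0(X')$ to the extension $K_0(\cA(X'))$ which is the identity on the quotient $G'$. Hence the latter extension is the stated pushout.
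\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Begin with the action of Theorem \ref{point}. By Proposition \ref{Kpoint}, its $K_1$-group is $K_1(B\G)$, and the map from $H_0$ to $K_0$ is the inclusion of the first summand in $\ZZ[\id]\oplus\widetilde K_0(B\G)$. The hypothesis on $u$ implies that $u\ne0$ and that $G/\ZZ u$ is torsion free. Apply Proposition \ref{extend} to the extension $0\to\ZZ\to G\to G/\ZZ u\to0$ in which $1\mapsto u$. The pushout is $G\oplus\widetilde K_0(B\G)$, and the class of the identity is $(u,0)$. The new space is a Cantor set by Corollary \ref{classes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Fix a free, minimal, amenable action on the Cantor set $X$ \cite[Theorem 6.11]{ros}. For a set $P$ of primes let $G_P=\ZZ[1/p;\ p\in P]$. Proposition \ref{extend}, applied to the split extension, gives an action on a space $X_P$ with
\[
K_0(\cA(X_P))\cong K_0(\cA(X))\oplus G_P .
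\]
By Corollary \ref{classes}, $X_P$ is a Cantor set and $\cA(X_P)$ is a UCT Kirchberg algebra. The element $(0,1)$ is divisible by every power of a prime $p$ if and only if $p\in P$. The elements of a countable group determine only countably many sets of primes in this way. So each isomorphism class of groups occurs for only countably many $P$, and there are continuum many classes.
\end{proof}

\begin{example}
Let $\G$ be a torsion free lattice in $\mathrm{PGL}(3,\mathbb Q_p)$. Then $B\G$ can be taken two dimensional, and Theorem \ref{main} gives actions with
\[
K_0=G\oplus H_2(\G,\ZZ),\qquad K_1=\G/[\G,\G],
\]
in which $[\id]$ has infinite order. For the two lattices $\G_{\rm B.2}$ and $\G_{\rm C.1}$ considered in \cite{rs}, the boundary algebras have different finite K-groups, and $[\id]=0$ in both. On the other hand, the calculation recorded there gives $K_0(B\G)=\ZZ$ and $K_1(B\G)=(\ZZ/2\ZZ)^2\oplus\ZZ/3\ZZ$ for both groups. For each pair $(G,u)$, the actions of Theorem \ref{main} for these two lattices therefore have isomorphic crossed products.
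\end{example}

\begin{remark}
These results do not determine the whole set of algebras obtainable from a given group. In particular we do not know whether, for every $\G$ as in Theorem \ref{main}, the group $G$ may be allowed to have torsion and $u$ may be arbitrary.
\end{remark}

\begin{thebibliography}{GTWZ}

\bibitem[BO]{bo} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., Providence, 2008.

\bibitem[CEL]{cel} J. Cuntz, S. Echterhoff and X. Li, On the K-theory of crossed products by automorphic semigroup actions, \emph{Q. J. Math.} 64 (2013), 747--784.

\bibitem[CHS]{chs} J. Curda, S. Hua and R. Slutsky, $C^*$-algebras constructed using acyclic groups, arXiv:2611.21817.

\bibitem[EHS]{ehs} E. G. Effros, D. E. Handelman and C.-L. Shen, Dimension groups and their affine representations, \emph{Amer. J. Math.} 102 (1980), 385--407.

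\bibitem[ET]{et} G. Elek and \'A. Tim\'ar, The almost finite--purely infinite dichotomy for minimal amenable ample groupoids, arXiv:2610.06713.

\bibitem[ES]{es} G. A. Elliott and A. Sierakowski, K-theory of certain purely infinite crossed products, \emph{J. Math. Anal. Appl.} 443 (2016), 409--430; arXiv:1110.6614.

\bibitem[EvS]{evs} S. Evington and P. Sibbel, Every classifiable simple $C^*$-algebra has a $C^*$-diagonal, arXiv:2611.04648.

\bibitem[FT]{ft} J. Frisch and O. Tamuz, Symbolic dynamics on amenable groups: the entropy of generic shifts, \emph{Ergodic Theory Dynam. Systems} 37 (2017), 1187--1210.

\bibitem[GTWZ]{gtwz} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, Bernoulli disjointness, \emph{Duke Math. J.} 170 (2021), 615--651.

\bibitem[H]{hi} N. Higson, Bivariant K-theory and the Novikov conjecture, \emph{Geom. Funct. Anal.} 10 (2000), 563--581.

\bibitem[K]{ka} G. G. Kasparov, Equivariant KK-theory and the Novikov conjecture, \emph{Invent. Math.} 91 (1988), 147--201.

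\bibitem[L]{law} J. Lawrence, Lopsided sets and orthant-intersection by convex sets, \emph{Pacific J. Math.} 104 (1983), 155--173.

\bibitem[LST]{lst} J. K. Lenstra, D. B. Shmoys and \'E. Tardos, Approximation algorithms for scheduling unrelated parallel machines, \emph{Math. Programming} 46 (1990), 259--271.

\bibitem[LMW]{lmw} C. Liu, X. Ma and J. Wu, Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability, arXiv:2610.08511.

\bibitem[Ph]{ph} N. C. Phillips, A classification theorem for nuclear purely infinite simple $C^*$-algebras, \emph{Doc. Math.} 5 (2000), 49--114.

\bibitem[PY]{py} V. Proietti and M. Yamashita, Homology and K-theory of dynamical systems I. Torsion-free ample groupoids, \emph{Ergodic Theory Dynam. Systems} 42 (2022), 2630--2660.

\bibitem[Pu]{pu} I. F. Putnam, An excision theorem for the K-theory of $C^*$-algebras, \emph{J. Operator Theory} 38 (1997), 151--171.

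\bibitem[RS]{rs} G. Robertson and T. Steger, Asymptotic K-theory for groups acting on $\widetilde A_2$ buildings, \emph{Canad. J. Math.} 53 (2001), 809--833.

\bibitem[R{\o}S]{ros} M. R{\o}rdam and A. Sierakowski, Purely infinite $C^*$-algebras arising from crossed products, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 273--293.

\bibitem[S]{su} Y. Suzuki, Amenable minimal Cantor systems of free groups arising from diagonal actions, \emph{J. Reine Angew. Math.} 722 (2017), 183--214.

\bibitem[T]{tu} J.-L. Tu, La conjecture de Baum--Connes pour les feuilletages moyennables, \emph{K-Theory} 17 (1999), 215--264.

\bibitem[VG]{vg} A. N. Varchenko and I. M. Gelfand, Heaviside functions of a configuration of hyperplanes, \emph{Funct. Anal. Appl.} 21 (1987), 255--270.

\bibitem[W]{wa} S. Wagon, \emph{The Banach--Tarski paradox}, Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
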